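\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
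\DeclareMathOperator{\Gab}{Gab}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{MRD codes beyond cyclic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized Gabidulin codes attain the Singleton bound of the rank metric over every cyclic field extension. We study how far cyclicity can be removed. We first construct MRD codes of all lengths and dimensions over dihedral extensions, and over every separable extension of global fields whose Galois group contains a cycle of full length. This covers all number fields of prime degree and all those with symmetric Galois group, and over $\Q$ the codes are decoded up to half the minimum distance in polynomial time. We then prove that no such result holds for arbitrary fields. Over a pseudo algebraically closed field of characteristic zero, an extension of degree $m\geq5$ with alternating or symmetric group carries no MRD code of length $m$ and dimension $2\leq k\leq m-2$. Finally, for every $m\geq4$ we give a field which has an extension of degree $m$, but over which no linear space of $m\times m$ matrices attains the Singleton bound for any distance $3\leq d\leq m-1$. This range is optimal.
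\end{abstract}

\section{Introduction}

Maximum rank distance (MRD) codes over finite fields go back to Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}. Their construction carries over to any cyclic extension $K\hookrightarrow L$, as was found by Guralnick~\cite{Gur94}, Roth~\cite{Rot96}, and Augot, Loidreau and Robert~\cite{ALR}. The last paper also decodes errors and erasures with a quadratic number of operations, and reduces codes over number fields modulo a prime. For other Galois groups, Augot, Couvreur, Lavauzelle and Neri~\cite{ACLN} built analogues of Reed--Muller codes, which in general are not MRD. The existence theorem in the recent survey of Neri and Zullo~\cite{NZ26} still assumes a cyclic extension, and the survey proposes the case of an arbitrary extension of degree $m$ as a direction for research.

Our aim is to decide whether an extension of degree $m$ is enough. It is enough for most number fields. For general fields it is not, and we determine exactly the minimum distances for which it guarantees an MRD code of $m\times m$ matrices.

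In {\bf Section~\ref{sec:gen}} we fix the framework and give two constructions valid over any base field. One is a dimension count for the range $m>k(n-k)$, where $n$ is the length and $k$ the dimension. The other extends the codes of~\cite{ALR}, with their decoder, to dihedral extensions.

In {\bf Section~\ref{sec:global}} the base field is global. If the Galois group contains an $m$-cycle, we obtain MRD codes for all $k\leq n\leq m$ by lifting a Gabidulin code from an inert prime, and we decode them one digit at a time ({\bf Theorems~\ref{thm:lift}} and {\bf\ref{thm:dec}}). The field $L$ may have no automorphism other than the identity. Unlike in~\cite{ALR}, the prime need not grow with the message, and no bound on the message has to be known. Reduction of MRD codes over Galois extensions of local rings is studied in~\cite{EHNS}, and Gabidulin codes over such rings are decoded in~\cite{KM19,PRWZ}.

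In {\bf Section~\ref{sec:neg}} we prove that some hypothesis on $K\hookrightarrow L$ is needed. A code is MRD when a certain linear section of a Grassmannian has no rational point. For alternating and symmetric groups we show that, for \emph{every} code of length $m\geq5$ and dimension $2\leq k\leq m-2$, this section contains a geometrically irreducible subvariety. Over a pseudo algebraically closed field of characteristic zero the code is therefore not MRD ({\bf Theorem~\ref{thm:nolinear}}). Very singular sections are treated by the method of Koll\'ar's proof of Ax's conjecture~\cite{Kol07}. That method needs a Fano condition, which our sections just miss, and the main case requires a different argument: we cut the section down to curves of genus one and degree five. Over finite fields, linear sections without points are used in~\cite{ADKL} to compute densities of rank-metric codes.

In {\bf Section~\ref{sec:matrix}} we drop linearity over $L$. We prove that every field with an extension of degree $m$ has a $K$-linear MRD code of $m\times m$ matrices and distance $d$ if and only if $d\in\{1,2,m\}$ ({\bf Theorem~\ref{thm:main}} and {\bf Corollary~\ref{cor:main}}). {\bf Section~\ref{sec:ex}} shows both behaviours on a single polynomial.

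\section{MRD codes over an arbitrary extension}\label{sec:gen}

In this section $K\hookrightarrow L$ is a field extension of degree $m$, and $1\leq k\leq n\leq m$. When the extension is separable, its \emph{Galois group} means the transitive permutation group induced by the absolute Galois group of $K$ on the $m$ embeddings of $L$.

\subsection{Rank metric and Gabidulin codes}

The \emph{rank weight} $w(\bv y)$ of $\bv y\in L^n$ is the dimension of the $K$-span of its coordinates. A $K$-basis of $L$ turns $\bv y$ into a matrix of $\M_{m\times n}(K)$, whose rank is $w(\bv y)$.

\begin{definition}[MRD codes]
An \emph{$[n,k]$ code} is an $L$-subspace of $L^n$ of dimension $k$. It is \emph{MRD} if its nonzero words have weight at least $n-k+1$. An \emph{MRD matrix code} of distance $d$ in $\M_{m\times m}(K)$ is a $K$-subspace of dimension $m(m-d+1)$ whose nonzero elements have rank at least $d$.
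\end{definition}

Both notions are equality cases of the Singleton bound. An $[m,k]$ MRD code expands to an MRD matrix code of distance $m-k+1$. The following criterion is classical~\cite{Gab85}.

\begin{lemma}\label{lem:crit}
A matrix $\bv G\in\M_{k\times n}(L)$ generates an $[n,k]$ MRD code if and only if $\det(\bv G\bv M)\neq0$ for every $\bv M\in\M_{n\times k}(K)$ of rank $k$.
\end{lemma}
\begin{proof}
For $\bv u\in L^k$, we have $w(\bv u\bv G)\leq n-k$ if and only if $\bv u\bv G\bv M=0$ for some such $\bv M$.
\end{proof}

We will use the results of~\cite{ALR} in the following form.

\begin{theorem}[\cite{ALR}]\label{thm:ALR}
Let $K\hookrightarrow L$ be cyclic with generator $\theta$, and let $\bv g\in L^n$ have weight $n$. The code $\Gab_{\theta,k}(\bv g)$ spanned by $\bv g,\theta(\bv g),\dots,\theta^{k-1}(\bv g)$ is MRD, and errors of weight at most $(n-k)/2$ are corrected in $O(n^2)$ operations in $L$. More generally, a codeword $\bv C$ is recovered in polynomially many operations from
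\[
\bv C+\bv E+\widehat{\bv A}\,\bv B+\bv A\,\widehat{\bv B},
\]
provided that $\widehat{\bv A}\in\M_{m\times s_r}(K)$ and $\widehat{\bv B}\in\M_{s_c\times n}(K)$ are known and $2\rank\bv E+s_r+s_c\leq n-k$.
\end{theorem}

\subsection{Parameters that need no hypothesis}

The next statement is a standard dimension count. It covers $k=1$, $k=n-1$ and $k=n$.

\begin{proposition}\label{prop:generic}
If $m>k(n-k)$, every extension of degree $m$ carries an $[n,k]$ MRD code.
\end{proposition}
\begin{proof}
Extensions of finite fields are cyclic, so let $K$ be infinite. If $\bv G$ fails the criterion, then $\bv u\bv G\bv M=0$ with $\bv M$ in reduced column echelon form and some $u_i=1$. Fix $i$ and the set $J$ of the $k$ pivot rows of $\bv M$. The equation expresses the entries $G_{ij}$, $j\in J$, as polynomials in $\bv u$, $\bv M$ and the other entries of $\bv G$. So the bad matrices lie in the images of finitely many polynomial maps, defined on $K$-spaces of dimension at most
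\[
m(k-1)+k(n-k)+m(kn-k)<mkn .
\]
These images are not Zariski dense in $\M_{k\times n}(L)\cong K^{mkn}$.
\end{proof}

\subsection{Dihedral extensions}

\begin{proposition}\label{prop:dihedral}
Let $K\hookrightarrow L$ be separable of degree $m\geq3$, and let its Galois group be the symmetry group of a regular $m$-gon. For all $k\leq n\leq m$ there is an $[n,k]$ MRD code, in which errors of weight at most $(n-k)/2$ are corrected in $O(n^2)$ operations in the Galois closure $N$.
\end{proposition}
\begin{proof}
Let $\theta\in\Gal(N/K)$ be a rotation of order $m$, let $K'=N^{\theta}$, and let $\tau$ be the reflection with $N^\tau=L$. The fixed field of any reflection has degree $m$ and is linearly disjoint from $K'$. Choose $\bv g$ with $n$ coordinates which are $K$-independent and fixed by the reflection $\theta^{1-k}\tau$. They are $K'$-independent, so $\Gab_{\theta,k}(\bv g)$ is an MRD code for $K'\hookrightarrow N$. We have $\tau(\bv g)=\theta^{k-1}(\bv g)$, hence
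\[
\tau\theta^i(\bv g)=\theta^{-i}\tau(\bv g)=\theta^{k-1-i}(\bv g).
\]
This code is therefore stable under $\tau$, and by Galois descent its intersection with $L^n$ has dimension $k$ over $L$. A vector of $L^n$ has the same weight over $K$ and over $K'$. So the intersection is MRD, and the decoder of {\bf Theorem~\ref{thm:ALR}} applies to it.
\end{proof}

\section{The case of global fields}\label{sec:global}

In this section $K$ is a global field, and $K\hookrightarrow L$ is separable with a Galois group that contains an $m$-cycle. This holds for cyclic extensions, for the symmetric group and, by Cauchy's theorem, whenever $m$ is prime.

\subsection{Lifting from an inert prime}

By Chebotarev's theorem, infinitely many primes of $K$ have an $m$-cycle as Frobenius, and these are inert in $L$. Fix one of them. Let $R$ be its valuation ring, $\pi$ a uniformizer and $\F_q$ the residue field. The integral closure $S$ of $R$ in $L$ is a discrete valuation ring, free of rank $m$ over $R$, and $S/\pi S=\F_{q^m}$. A bar denotes reduction modulo $\pi$. We expand vectors of $L^n$ in an $R$-basis of $S$.

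\begin{definition}[Lifted code]
A \emph{lifted code} is a code generated by a matrix $\bv G\in\M_{k\times n}(S)$ such that $\ov{\bv G}$ generates an $[n,k]$ Gabidulin code for $\F_q\hookrightarrow\F_{q^m}$.
\end{definition}

\begin{theorem}\label{thm:lift}
Lifted codes are MRD. Hence a separable extension of global fields of degree $m$ whose Galois group contains an $m$-cycle carries $[n,k]$ MRD codes for all $k\leq n\leq m$.
\end{theorem}
\begin{proof}
Let $\bv M\in\M_{n\times k}(K)$ have rank $k$. Its column space meets $R^n$ in a direct summand. After a change of columns, we may thus assume that $\bv M$ has entries in $R$ and that $\ov{\bv M}$ has rank $k$. Then $\det(\ov{\bv G}\,\ov{\bv M})\neq0$, so $\det(\bv G\bv M)\neq0$.
\end{proof}

\subsection{Decoding lifted codes}

Suppose that $\bv y=\bv u\bv G+\bv e$, with $w(\bv e)\leq t=\lfloor(n-k)/2\rfloor$. After multiplication by a power of $\pi$ we may assume that $\bv y\in S^n$. Reducing modulo $\pi$ gives the first digit of $\bv u$. The difficulty with the next digits is that the individual digits of $\bv e$ can have large rank. {\bf Algorithm~\ref{algo:lift}} avoids it by treating the part of the error already seen as erasures.

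\begin{algorithm}[ht]
\caption{Decoding a lifted code}\label{algo:lift}
\begin{algorithmic}[1]
\REQUIRE $\bv G$, a word $\bv y=\bv u\bv G+\bv e\in S^n$ with $w(\bv e)\leq t$, and a precision $\ell$
\ENSURE $\bv u$ modulo $\pi^\ell$
\STATE $\bv u_0\longleftarrow0$
\FOR{$j$ from $0$ to $\ell-1$}
\STATE $\bv r\longleftarrow\bv y-\bv u_j\bv G$, seen in $\M_{m\times n}(R)$
\STATE find $\bv P,\bv Q$ invertible over $R$ with $\bv P\bv r\bv Q\equiv\Sigma\pmod{\pi^j}$, where $\Sigma=\left(\begin{smallmatrix}\bv D&0\\0&0\end{smallmatrix}\right)$, $\bv D=\operatorname{diag}(\pi^{a_1},\dots,\pi^{a_s})$ and $0\leq a_i<j$ (Smith form)
\STATE $\bv Z\longleftarrow\pi^{-j}(\bv r-\bv P^{-1}\Sigma\bv Q^{-1})$
\STATE $\widehat{\bv A}\longleftarrow$ the first $s$ columns of $\ov{\bv P}^{-1}$, and $\widehat{\bv B}\longleftarrow$ the first $s$ rows of $\ov{\bv Q}^{-1}$
\STATE decode $\ov{\bv Z}$ with erasures $\widehat{\bv A},\widehat{\bv B}$ in the code generated by $\ov{\bv G}$; lift the message to $\bv z_j\in S^k$
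\STATE $\bv u_{j+1}\longleftarrow\bv u_j+\pi^j\bv z_j$
\ENDFOR
\RETURN $\bv u_\ell$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dec}
We have $\bv u\in S^k$, and {\bf Algorithm~\ref{algo:lift}} returns $\bv u$ modulo $\pi^\ell$.
\end{theorem}
\begin{proof}
If $\bv u\notin S^k$, choose $a>0$ such that $\pi^a\bv u$ is integral and nonzero modulo $\pi$. Then $\pi^a\bv e$ is integral, and $\pi^a\bv u\bv G\equiv-\pi^a\bv e\pmod\pi$. This gives a nonzero word of weight at most $t$ in the Gabidulin code, which is impossible.

Assume by induction that $\bv u=\bv u_j+\pi^j\bv z$ with $\bv z\in S^k$. Then $\bv r=\bv e+\pi^j\bv z\bv G$, so for some matrix $\bv E$ over $R$,
\[
\bv P\bv e\bv Q=\Sigma+\pi^j\bv E=
\begin{pmatrix}\bv D+\pi^j\bv E_{11}&\pi^j\bv E_{12}\\ \pi^j\bv E_{21}&\pi^j\bv E_{22}\end{pmatrix},
\qquad
\bv Z=\bv z\bv G+\bv P^{-1}\bv E\bv Q^{-1}.
\]
Since $\pi^j\bv D^{-1}\equiv0\pmod\pi$, the block $\bv D+\pi^j\bv E_{11}$ is invertible over $K$, and $\bv F=\pi^j(\bv D+\pi^j\bv E_{11})^{-1}$ is divisible by $\pi$. The Schur complement of this block is $\pi^j(\bv E_{22}-\bv E_{21}\bv F\bv E_{12})$, and its rank is $w(\bv e)-s$. Therefore $\rank\ov{\bv E}_{22}\leq t-s$.

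Split $\ov{\bv E}$ into its first $s$ rows, the rest of its first $s$ columns, and $\ov{\bv E}_{22}$. After multiplication by $\ov{\bv P}^{-1}$ and $\ov{\bv Q}^{-1}$, the three parts become $\widehat{\bv A}\bv B$, $\bv A\widehat{\bv B}$ and a matrix of rank at most $t-s$. As $2(t-s)+2s\leq n-k$, {\bf Theorem~\ref{thm:ALR}} recovers $\ov{\bv z}$. Thus $\bv u\equiv\bv u_{j+1}\pmod{\pi^{j+1}}$.
\end{proof}

\begin{corollary}\label{cor:poly}
Let $L=\Q[x]/(f)$, where $f\in\Z[x]$ is monic and irreducible modulo a prime $p$, and let the entries of $\bv G$ have coefficients in $\{0,\dots,p-1\}$. From $\bv y=\bv u\bv G+\bv e$ with $w(\bv e)\leq t$, the message $\bv u$ is computed in time polynomial in $\log p$ and in the bit sizes of $f$, $\bv y$ and $\bv u$. No bound on $\bv u$ needs to be known in advance.
\end{corollary}
\begin{proof}
Here $S=\Z_{(p)}[x]/(f)$, and round $j$ is linear algebra modulo $p^{j+1}$ together with one decoding over $\F_{p^m}$. After each round, apply rational reconstruction~\cite[\S5.10]{GG} to the coefficients of $\bv u_j$, and accept a candidate $\bv u'$ if $w(\bv y-\bv u'\bv G)\leq t$. An accepted candidate equals $\bv u$, because the code is MRD. If the numerators and denominators in $\bv u$ are at most $B$ in absolute value, the right candidate appears as soon as $p^j>2B^2$.
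\end{proof}

\section{Extensions without MRD codes}\label{sec:neg}

From now on all fields have characteristic zero. For a field $F$ we put $\Gamma_F=\Gal(F^{\alg}/F)$. Recall that $F$ is \emph{pseudo algebraically closed} (PAC) if every geometrically integral $F$-variety has an $F$-point. We translate {\bf Lemma~\ref{lem:crit}} into geometry, and then argue by induction on the length, starting from length five.

\subsection{Configurations}

\begin{definition}[Configuration]
Let $a,b\geq2$. A \emph{configuration of type $(a,b)$} over $F$ consists of an $F$-vector space $V$ of dimension $a+b$, a set $I$ of $a+b$ elements with a continuous action of $\Gamma_F$, and $a$-dimensional subspaces $W_i\subset V^*\otimes F^{\alg}$, $i\in I$, such that $\sigma W_i=W_{\sigma i}$ for all $\sigma\in\Gamma_F$.
\end{definition}

Let $Y$ be the Grassmannian of $a$-dimensional subspaces $U\subset V\otimes F^{\alg}$. It is a variety of dimension $ab$ over $F^{\alg}$, on which $\Gamma_F$ acts. Put $P_i=W_i^\perp$ and
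\[
H_i=\{U: W_i\cap U^\perp\neq0\}=\{U:U\cap P_i\neq0\},\qquad
\Delta=\sum_{i\in I}H_i,\qquad X=\bigcap_{i\in I}H_i,
\]
the intersection being taken as a scheme. The divisor $H_i$ is the hyperplane section defined by a generator $\omega_i$ of $\bigwedge^aW_i$, so $\Delta$ is anticanonical. The locus where $\dim(W_i\cap U^\perp)=s$ has codimension $s^2$ in $Y$, and $\Sing H_i$ is the part where $s\geq2$. In particular $H_i$ is normal. The map $U\mapsto U^\perp$ exchanges the $W_i$ with the $P_i$, and type $(a,b)$ with type $(b,a)$. We call this \emph{duality}.

An $[m,k]$ code $\C$ for $K\hookrightarrow L$, with $2\leq k\leq m-2$, gives a configuration of type $(k,m-k)$ over $K$. Here $V=K^m$, the set $I$ consists of the embeddings of $L$, and $W_i$ is spanned by $i(\C)$. By {\bf Lemma~\ref{lem:crit}},
\begin{equation}\label{eq:crit}
\C\text{ is MRD if and only if $X$ has no $K$-point.}
\end{equation}
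This already settles degree four.

\begin{proposition}\label{prop:four}
If $K$ has no quadratic extension, then $X$ has a $K$-point for every configuration of type $(2,2)$ over $K$. If $K$ has a quadratic extension, then every extension $K\hookrightarrow L$ of degree $4$ carries a $[4,2]$ MRD code.
\end{proposition}
\begin{proof}
In type $(2,2)$, the scheme $X$ is the intersection of the quadric $Y\subset\PP^5$ with a linear space of positive dimension defined over $K$. This gives the first claim.

Let $K'$ be a quadratic extension, and write $V^*\otimes K'=A\oplus A'$ with $A,A'$ conjugate. The planes that meet both $A$ and $A'$ form a surface $\PP(A)\times\PP(A')$. It descends to the Weil restriction of $\PP(A)$, which is a rational surface over $K$. The Weil restriction of the latter from $L$ to $K$ is again rational, so its $K$-points are dense. Hence the surface has an $L$-point $W$ whose four conjugates span $A\wedge A'$. For the code $W$, a plane $U$ lies in $X$ only if $A\wedge A'$ vanishes on $U$. Since $A\oplus A'$ maps onto $U^*$, this forces $U=A^\perp$ or $U=A'^\perp$. Neither plane is defined over $K$.
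\end{proof}

\begin{definition}[Symmetric configuration]
A configuration with $|I|\geq6$ is \emph{symmetric} if the group induced by $\Gamma_F$ on $I$ contains the alternating group. For $|I|=5$ we only require this group to be $2$-transitive, and for $|I|=4$ we require nothing.
\end{definition}

\subsection{Basic facts on log canonical pairs}

Let $Y$ be a smooth projective variety over an algebraically closed field, and $D$ an effective $\Q$-divisor. The pair $(Y,D)$ is \emph{log canonical} (lc) if $v(D)$ is at most the log discrepancy of $v$, for every divisorial valuation $v$. The centres of the valuations giving equality are the \emph{lc centres}. We refer to~\cite{Kol13}, and we use the following facts for an lc pair $(Y,D)$.
\begin{enumerate}
\item[(F1)] The multiplicity of $D$ along a subvariety is at most its codimension. If $v$ is the monomial valuation giving positive integer weights to local coordinates at a point, then $v(D)$ is at most the sum of the weights.
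\item[(F2)] If $D=H+D'$ with $H$ a normal prime divisor, then $(H,D'|_H)$ is lc (adjunction,~\cite[Theorem~4.9]{Kol13}). An lc pair stays lc after pulling back to a small resolution, and after restricting to the geometric generic fibre of a morphism.
\item[(F3)] If $-(K_Y+D)$ is ample and there is an lc centre, then there is a unique minimal one. Indeed, an intersection of lc centres is a union of lc centres~\cite[Theorem~9.1]{Fuj11}, so the minimal ones are disjoint. Their union is connected, because its ideal sheaf has vanishing $H^1$~\cite[Theorem~11.1]{Fuj11}.
\end{enumerate}
We say that a configuration is \emph{lc} if $(Y,\Delta)$ is lc.

\begin{lemma}\label{lem:codim}
In an lc configuration, $X$ is nonempty of pure codimension $|I|$, and the $\omega_i$ are linearly independent. If moreover $\Gamma_F$ is $2$-transitive on $I$, then $\dim(W_i\cap W_j)\leq a-2$ for $i\neq j$.
\end{lemma}
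\begin{proof}
The scheme $X$ is nonempty because $ab\geq a+b$. The multiplicity of $\Delta$ along a component of $X$ is at least $|I|$, so by (F1) this component has codimension at least $|I|$. Hence $X$ is a complete intersection, and the $\omega_i$ are independent.

Suppose that $\dim(W_i\cap W_j)=a-1$ for one pair, hence for all pairs. Then the $W_i$ either contain a common subspace of dimension $a-1$, or lie in a common subspace of dimension $a+1$. The $\omega_i$ then span a space of dimension at most $b+1$ or $a+1$. Both numbers are less than $|I|$, a contradiction.
\end{proof}

\subsection{Reducing a configuration}

Consider an lc configuration and an index $i\in I$. Let $\Gamma_i\subset\Gamma_F$ be the stabilizer of $i$, and $F_i$ its fixed field. Both $W_i$ and $P_i$ are defined over $F_i$.

\begin{definition}[Reductions]
If $b\geq3$, the \emph{reduction} $\mathsf h_i$ is the following configuration of type $(a,b-1)$. Its field $F'$ is the function field of $\PP(W_i)$ over $F_i$, its space is $V'=\ker w$ for the generic point $w$ of $\PP(W_i)$, and $W'_j=W_j|_{V'}$ for $j\in I'=I\setminus\{i\}$.

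If $a\geq3$, the reduction $\mathsf p_i$, of type $(a-1,b)$, is defined dually. Its space is $V'=V/p$ for the generic point $p$ of $\PP(P_i)$, and $W'_j=W_j\cap p^\perp$.
\end{definition}

The $W'_j$ have the right dimension because $W_j\neq W_i$. We put a prime on the objects attached to a reduction, and we choose $F'^{\alg}\supset F^{\alg}$. The Grassmannian $Y'$ is $\{U\subset\ker w\}$ or $\{U\ni p\}$. It lies in $H_i$, and $H'_j$ is the restriction of $H_j$. This gives a morphism of schemes
\[
\mu:Y'\longrightarrow Y,\qquad\mu(X')\subset X.
\]
Since $F'$ is purely transcendental over $F_i$, the restriction $\Gamma_{F'}\to\Gamma_i$ is surjective, and $\mu$ is equivariant for it. In particular, a reduction of a symmetric configuration is symmetric.

\begin{lemma}\label{lem:redlc}
A reduction of an lc configuration is lc.
\end{lemma}
\begin{proof}
By duality it is enough to treat $\mathsf h_i$. Let
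\[
\widetilde H_i=\{(U,w)\in Y\times\PP(W_i):w|_U=0\}.
\]
This is a Grassmann bundle over $\PP(W_i)$, with geometric generic fibre $Y'$. The map $\widetilde H_i\to H_i$ is an isomorphism over the smooth locus. The preimage of the locus $\dim(W_i\cap U^\perp)=s\geq2$ has codimension $(s^2-1)-(s-1)\geq2$, so the map is a small resolution. Now apply the three statements of (F2) in turn.
\end{proof}

Two reductions at distinct indices are called \emph{compatible} if they can be performed one after the other, that is, if both entries of the resulting type are at least $2$.

\begin{lemma}\label{lem:commute}
In a symmetric lc configuration, performing two compatible reductions in either order gives isomorphic configurations, by an isomorphism that commutes with the maps to $Y$.
\end{lemma}
\begin{proof}
For $\mathsf h_i$ and $\mathsf h_j$, both orders amount to taking the generic point of $\PP(W_i)\times\PP(W_j)$. The case of $\mathsf p_i$ and $\mathsf p_j$ is dual.

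For $\mathsf h_i$ and $\mathsf p_j$, the pairing between $W_i$ and $P_j$ has rank $a-\dim(W_i\cap W_j)$, which is at least $2$ by {\bf Lemma~\ref{lem:codim}}. Therefore the hypersurface $w(p)=0$ in $\PP(W_i)\times\PP(P_j)$ is geometrically irreducible. Its generic fibres over the two factors are $\PP(P_j\cap\ker w)$ and $\PP(W_i\cap p^\perp)$. So both orders amount to taking its generic point $(w,p)$, and both give the Grassmannian $\{U:p\in U\subset\ker w\}$ with the restrictions of the other $H_l$.
\end{proof}

\subsection{Configurations of length five}

\begin{lemma}\label{lem:nodal}
For an lc configuration of type $(2,3)$, the scheme $X$ is a connected reduced curve of degree $5$ and arithmetic genus $1$, whose singularities are nodes.
\end{lemma}
\begin{proof}
By {\bf Lemma~\ref{lem:codim}}, $X$ is a complete intersection of five hyperplanes in $\Gr(2,5)$, which has dimension $6$, degree $5$ and canonical bundle $\mathcal O(-5)$. So $X$ is a connected curve of degree $5$ and arithmetic genus $1$.

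Fix a closed point of $X$. Let $\mathfrak m$ be its maximal ideal in $Y$, let $\mathfrak a$ be the ideal of $X$, and let $e$ be the dimension of the tangent space of $X$. Every valuation centred at the point satisfies $v(\Delta)\geq5v(\mathfrak a)$. Choose local coordinates with
\[
(z_{e+1},\dots,z_6)\subset\mathfrak a\subset(z_{e+1},\dots,z_6)+\mathfrak m^2 .
\]
Give weight $1$ to $z_1,\dots,z_e$ and weight $2$ to the others. Then (F1) gives $12-e\geq10$, so $e\leq2$. If $e=1$, the point is smooth. If $e=2$, the curve is locally defined by one equation in a smooth surface. If the quadratic part of this equation were degenerate, we could arrange that $\mathfrak a\subset(z_1^2,z_3,\dots,z_6)+\mathfrak m^3$. The weights $(3,2,6,6,6,6)$ would then give $29\geq30$. So the point is a node.
\end{proof}

\begin{proposition}\label{prop:five}
Consider a symmetric lc configuration of type $(2,3)$. Every irreducible component of $X$ is stable under $\Gamma_F$. For each reduction $\mathsf h_i$, the set $\mu(X')$ consists of the generic points of all these components.
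\end{proposition}
\begin{proof}
The dual graph of $X$ has a vertex for each component and an edge for each node. By {\bf Lemma~\ref{lem:nodal}} it is connected, and it has at most five vertices and at most one cycle. Hence it has at most five edges.

\emph{Step 1: $X$ does not meet $\Sing H_i$.} At a point of $X\cap\Sing H_i$ the tangent space of $X$ has dimension at least $2$, so the point is a node. It cannot also lie in $\Sing H_j$ with $j\neq i$, since the dimension would then be at least $3$. If one of the five sets $X\cap\Sing H_i$ is nonempty, they all are, by transitivity. The graph then has exactly five edges, and $\Gamma_F$ permutes them as it permutes $I$. It has a unique cycle, which by transitivity contains every edge. So it is a pentagon. But the automorphisms of a pentagon are not $2$-transitive on its edges, a contradiction.

It follows that $U\mapsto W_i\cap U^\perp$ defines a morphism $w_i:X\to\PP(W_i)=\PP^1$. Its geometric generic fibre is the scheme $X'$ of the reduction $\mathsf h_i$. Let $D_i$ be the set of components on which $w_i$ is not constant, so that $\mu(X')$ is the set of their generic points. By {\bf Lemmas~\ref{lem:codim}} and {\bf\ref{lem:redlc}}, $X'$ is a finite nonempty linear section of the quadric $\Gr(2,4)$. Thus $1\leq|D_i|\leq2$.

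\emph{Step 2: every component lies in some $D_i$.} Suppose that all the $w_i$ are constant on a component, and let $V_0$ be the common kernel of these five linear forms. It contains infinitely many planes $U$, so $\dim V_0\geq3$. Then $X$ contains $\Gr(2,V_0)$, which has dimension at least $2$. This is absurd.

\emph{Step 3: there is no orbit of five components.} Otherwise the graph is connected and regular, with five vertices and at most five edges, so it is a pentagon. A set of one or two vertices of a pentagon is symmetric about exactly one of its five axes. The sets $D_i$ therefore define an equivariant map from $I$ to the set of axes. As $\Gamma_F$ is transitive on the vertices, it is transitive on the axes, and this map is a bijection. So $\Gamma_F$ acts on $I$ through a group of order at most $10$, which contradicts $2$-transitivity.

\emph{Step 4.} The finite group through which $\Gamma_F$ acts on $I$ and on the components has an element of $5$-power order which induces a $5$-cycle on $I$. By Step 3 this element fixes every component. Hence $D_i$ does not depend on $i$, and by Step 2 it is the set of all components. In particular there are at most two components. If there are two, their degrees add up to $5$ and so are different. In both cases each component is stable under $\Gamma_F$.
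\end{proof}

\subsection{An irreducible subvariety}

The induction needs a subvariety that does not depend on the choice of a reduction. In the next statement, points are points of the scheme $X$, not necessarily closed.

\begin{proposition}\label{prop:T}
To every symmetric lc configuration one can attach a nonempty set $T$ of points of $X$, compatibly with isomorphisms, such that:
\begin{enumerate}
\item $T=X$ in type $(2,2)$;
\item $T=\mu(T')$ for every reduction;
\item if $|I|\geq5$, every point of $T$ is fixed by $\Gamma_F$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $|I|$. For $|I|=4$ we take property 1 as the definition. For $|I|=5$ we let $T$ be the set of generic points of $X$, and apply {\bf Proposition~\ref{prop:five}} or its dual.

Let $|I|\geq6$. Every reduction $\rho$ is symmetric and lc, so the set $T_\rho=\mu(T')$ is defined. Suppose that $\rho_1$ and $\rho_2$ are compatible. By property 2 applied to the reduced configurations, $T_{\rho_1}$ and $T_{\rho_2}$ are the images in $Y$ of the sets attached to the two double reductions. They are equal by {\bf Lemma~\ref{lem:commute}}.

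Any two reductions are joined by a chain of compatible ones. Indeed, if $a,b\geq3$, then $\mathsf h_i$ and $\mathsf p_j$ are compatible whenever $i\neq j$. If $a=2$, then $b\geq4$, the only reductions are the $\mathsf h_i$, and they are pairwise compatible. The case $b=2$ is dual. So $T_\rho$ does not depend on $\rho$, and we call it $T$.

For each $i$, choose a reduction at $i$. By induction $\Gamma_{F'}$ fixes every point of $T'$, so $\Gamma_i$ fixes every point of $T$. The subgroups $\Gamma_i$ generate $\Gamma_F$, because the point stabilizers of an alternating or symmetric group are maximal and distinct. This proves property 3.
\end{proof}

\begin{theorem}\label{thm:irred}
For every symmetric configuration with $|I|\geq5$, the scheme $X$ contains a geometrically integral subvariety defined over $F$.
\end{theorem}
\begin{proof}
By Galois descent it is enough to find an irreducible closed subset of $X$ stable under $\Gamma_F$. If the configuration is lc, take the closure of a point of $T$.

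Otherwise let $c<1$ be the log canonical threshold of $\Delta$. The pair $(Y,c\Delta)$ is lc and has an lc centre, and $-(K_Y+c\Delta)\sim_{\Q}(1-c)\Delta$ is ample. By (F3) it has a unique minimal lc centre $Z$, which is therefore stable under $\Gamma_F$. Since $Y$ is smooth, $Z$ lies in some $H_i$. By transitivity it lies in all of them.
\end{proof}

Together with~\eqref{eq:crit}, this gives the announced obstruction.

\begin{theorem}\label{thm:nolinear}
Let $K$ be a PAC field of characteristic zero, and let $K\hookrightarrow L$ have degree $m\geq5$ and Galois group $A_m$ or $S_m$. Then there is no $[m,k]$ MRD code with $2\leq k\leq m-2$.
\end{theorem}

\begin{corollary}
Over a PAC field of characteristic zero, an extension of degree $5$ carries a $[5,2]$ MRD code if and only if its Galois group is cyclic or dihedral.
\end{corollary}
\begin{proof}
The other transitive subgroups of $S_5$ are $2$-transitive, so {\bf Theorem~\ref{thm:irred}} applies to them. Existence follows from {\bf Theorem~\ref{thm:ALR}} and {\bf Proposition~\ref{prop:dihedral}}.
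\end{proof}

\begin{remark}
A Gabidulin code stays MRD after every extension of $K$ over which $L$ remains a field. For the groups $A_m$ and $S_m$ with $m\geq5$, no code of length $m$ and dimension $2\leq k\leq m-2$ has this property, whatever the field $K$ of characteristic zero. It fails over the function field of the subvariety of {\bf Theorem~\ref{thm:irred}}. The codes of {\bf Section~\ref{sec:global}} thus depend in an essential way on the arithmetic of $K$.
\end{remark}

\section{Fields without MRD matrix codes}\label{sec:matrix}

We now consider codes that are only $K$-linear. We choose $K$ so that the determinant attached to an MRD matrix code must split into conjugate linear forms, as in Menichetti's work on semifields~\cite{Men96}. A Chern class computation then shows that these forms come from a configuration.

\subsection{The determinant of a matrix code}

Let $V=K^m$ and $2\leq k\leq m-2$, and let $\C\subset\Hom(V,K^m)$ be a subspace of dimension $mk$. Let $\mathcal U$ be the tautological bundle on $Y=\Gr(k,V\otimes K^{\alg})$. Restriction of linear maps to $U$ defines a map
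\[
\varphi:\C\otimes\mathcal O_Y\longrightarrow(\mathcal U^*)^{\oplus m}
\]
between bundles of rank $mk$. Its determinant is a section of $\mathcal O(m)$ defined over $K$. The code $\C$ is MRD of distance $m-k+1$ exactly when $\det\varphi$ vanishes at no $K$-point.

\begin{lemma}\label{lem:decomp}
Suppose that $\det\varphi=\omega_1\cdots\omega_m$, with nonzero $\omega_i\in\bigwedge^k(V^*\otimes K^{\alg})$. Then some $\omega_i$ is decomposable.
\end{lemma}
\begin{proof}
Consider flags $U_0\subset U_1$ of dimensions $k-2$ and $k+2$. A form $\omega\neq0$ induces, up to a scalar, an alternating form on the $4$-dimensional space $U_1/U_0$. We first recall why $\omega$ is decomposable if this form is degenerate for all flags. In that case its coordinates satisfy, in every basis, the three-term Pl\"ucker relations
\[
\omega_{J\alpha\beta}\,\omega_{J\gamma\delta}=\omega_{J\alpha\gamma}\,\omega_{J\beta\delta}-\omega_{J\alpha\delta}\,\omega_{J\beta\gamma},\qquad|J|=k-2 .
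\]
Choose a basis in which no coordinate vanishes, and fix a $k$-subset $J_0$. Some decomposable form has the same coordinates as $\omega$ at all $k$-subsets $J_1$ with $|J_1\setminus J_0|\leq1$. For any other $J_1$, write $J_1=J\gamma\delta$ with $\gamma,\delta\notin J_0$, and take $\alpha,\beta\in J_0\setminus J_1$. The relation determines $\omega_{J_1}$ from coordinates closer to $J_0$. By induction the two forms are equal.

Now assume that no $\omega_i$ is decomposable. For a general flag all the induced forms are then nondegenerate. Let $Q=\{U:U_0\subset U\subset U_1\}\cong\Gr(2,4)$, with hyperplane class $h$. Each $Q_i=Q\cap\{\omega_i=0\}$ is a smooth quadric threefold, so its divisor class group is generated by $h$. We have $\CH^2(Q)=\Z\sigma_2\oplus\Z\sigma_{1,1}$ and $h^2=\sigma_2+\sigma_{1,1}$. For $Q^\circ=Q\setminus\bigcup Q_i$, the localization sequence~\cite[Proposition~1.8]{Ful} gives
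\[
\CH^2(Q^\circ)=\CH^2(Q)/\Z h^2 .
\]
The total Chern class of $\mathcal U^*|_Q$ is $1+h+\sigma_{1,1}$. Hence
\[
c_2\big((\mathcal U^*)^{\oplus m}\big)=m\,\sigma_{1,1}+\binom m2h^2,
\]
which is nonzero in $\CH^2(Q^\circ)$. But $\varphi$ trivializes this bundle on $Q^\circ$, a contradiction.
\end{proof}

\subsection{Construction of the field}

Let $\Q^{\rm tr}$ be the field of all totally real algebraic numbers, and put $K_0=\Q^{\rm tr}(\sqrt{-1})$. This field is PAC~\cite{Pop96}, and so is every algebraic extension of it~\cite[Corollary~11.2.5]{FJ}. The polynomial $f_m=x^m-x-1$ has Galois group $S_m$ over $\Q$~\cite{Osa87}.

\begin{lemma}\label{lem:field}
For $m\geq4$, the Galois group of $f_m$ over $K_0$ contains $A_m$. Moreover, there is an algebraic extension $K$ of $K_0$ such that the image of $\Gamma_K$ in $S_m$ is $A_m$, while every proper closed subgroup of $\Gamma_K$ has a smaller image.
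\end{lemma}
\begin{proof}
The extension $K_0/\Q$ is Galois, and complex conjugation is central in its group. So the group of $f_m$ over $K_0$ is a normal subgroup of $S_m$ which contains all commutators $[\kappa,g]$, where $\kappa\in S_m$ is complex conjugation. As $f_m$ has at most three real roots, $\kappa\neq1$, and for $m=4$ it is a transposition. In every case this normal subgroup contains $A_m$.

By compactness and Zorn's lemma, there is a minimal element among the closed subgroups of $\Gamma_{K_0}$ with image $A_m$. We take for $K$ its fixed field.
\end{proof}

\begin{theorem}\label{thm:main}
For every $m\geq4$ there is a field $K$, algebraic over $\Q$, which has an extension of degree $m$, and such that $\M_{m\times m}(K)$ contains no MRD matrix code of any distance $3\leq d\leq m-1$.
\end{theorem}
\begin{proof}
Take the field $K$ of {\bf Lemma~\ref{lem:field}}. It is PAC, and $f_m$ is irreducible over it. A proper open subgroup of $\Gamma_K$ maps to a proper subgroup of $A_m$. Its index is therefore at least $m$ if $m\geq5$, and at least $3$ if $m=4$.

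Suppose that $\C$ is an MRD matrix code of distance $d=m-k+1$, with $2\leq k\leq m-2$. The divisor of $\det\varphi$ has no $K$-point. Since $K$ is PAC, none of its irreducible components is stable under $\Gamma_K$. Each component is cut out by a form of positive degree, and these degrees, counted with multiplicities, add up to $m$. By the bound on indices, the components form a single orbit $I$ of $m$ hyperplane sections. (For $m=4$, an orbit of size $3$ would leave a stable component.)

Thus $\det\varphi=\prod_{i\in I}\omega_i$, where the $\omega_i$ are conjugate up to scalars. By {\bf Lemma~\ref{lem:decomp}} they are all decomposable. They define a configuration of type $(k,m-k)$ over $K$, and its scheme $X$ lies in the divisor of $\det\varphi$. It remains to find a $K$-point of $X$.

If $m=4$, the field $K$ has no quadratic extension, and {\bf Proposition~\ref{prop:four}} gives such a point. Let $m\geq5$. The stabilizer of an element of $I$ has index $m$, and its image in $A_m$ has index at least $m$. So it is the full preimage of that image, and $\Gamma_K$ acts on $I$ through $A_m$. This action of the simple group $A_m$ is faithful, so its image has order $m!/2$ and is the alternating group of $I$. The configuration is therefore symmetric. By {\bf Theorem~\ref{thm:irred}} and the PAC property, $X$ has a $K$-point, a contradiction.
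\end{proof}

\begin{corollary}\label{cor:main}
Let $1\leq d\leq m$. The following statements are equivalent:
\begin{enumerate}
\item every extension of degree $m$ carries an $[m,m-d+1]$ MRD code;
\item for every field $K$ with an extension of degree $m$, there is an MRD matrix code of distance $d$ in $\M_{m\times m}(K)$;
\item $d\in\{1,2,m\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement implies the second by expansion in a basis. The second implies the third by {\bf Theorem~\ref{thm:main}}, and the third implies the first by {\bf Proposition~\ref{prop:generic}}.
\end{proof}

\section{An example}\label{sec:ex}

Let $p\geq5$ be a prime, let $\alpha$ be a root of $x^p-x-1$, and let $2\leq k\leq p-2$. Consider
\[
\bv G=\begin{pmatrix}
1&\alpha&\cdots&\alpha^{p-1}\\
1&\alpha+1&\cdots&(\alpha+1)^{p-1}\\
\vdots&\vdots&&\vdots\\
1&\alpha+k-1&\cdots&(\alpha+k-1)^{p-1}
\end{pmatrix}.
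\]
The field $\Q(\alpha)$ has no automorphism other than the identity. However, $x^p-x-1$ is irreducible modulo $p$, and the Frobenius map sends $\ov\alpha$ to $\ov\alpha+1$. So $\ov{\bv G}$ generates a Gabidulin code. By {\bf Theorem~\ref{thm:lift}}, $\bv G$ generates a $[p,k]$ MRD code for $\Q\hookrightarrow\Q(\alpha)$, and {\bf Algorithm~\ref{algo:lift}} decodes it.

Now replace $\Q$ by $K_0=\Q^{\rm tr}(\sqrt{-1})$. By {\bf Lemma~\ref{lem:field}}, the extension $K_0\hookrightarrow K_0(\alpha)$ still has degree $p$, and its group is $A_p$ or $S_p$. By {\bf Theorem~\ref{thm:nolinear}}, neither $\bv G$ nor any other matrix generates a $[p,k]$ MRD code for it.

\section{Conclusion}

MRD codes of all lengths and dimensions, with a decoder, exist well beyond cyclic extensions: over dihedral extensions, and over separable extensions of global fields whose group contains an $m$-cycle. With {\bf Propositions~\ref{prop:generic}} and {\bf\ref{prop:four}}, existence follows in particular for all extensions of number fields of degree at most $5$.

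For arbitrary fields the hypothesis cannot be dropped. An extension of degree $m$ guarantees an MRD code of $m\times m$ matrices only for the distances $1$, $2$ and $m$, even when linearity over the extension is not required.

We have not settled the following cases. For lengths $n<m\leq k(n-k)$, we do not determine when every extension of degree $m$ carries an $[n,k]$ MRD code. For $m\geq6$ we do not classify the Galois groups that always allow MRD codes, and we leave open the number fields whose group has no $m$-cycle. Finally, our non-existence proofs use characteristic zero.

\end{document}
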